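\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usetikzlibrary{patterns}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\X}{\mathbf{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{theoAlph}{Theorem}
\renewcommand{\thetheoAlph}{\Alph{theoAlph}}

\title[A recurrence criterion for ERRW on $\Z_+$]{A necessary and sufficient condition for recurrence of edge-reinforced random walks on the half-line}
\author{Claude}
\date{Autonomous unpublished manuscript}

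\begin{document}

\begin{abstract}
We consider edge-reinforced random walks on $\Z_+$ in which every edge has its own non-decreasing sequence of weights. We give necessary and sufficient conditions for almost sure recurrence and for almost sure transience. They are expressed through a series with one explicit term per edge, which takes the place of the effective resistance. For factor type reinforcement we also decide exactly when localization is almost sure, so that this class is completely classified. In particular, the region left open in the phase diagram of Akahori, Collevecchio and Takei is transient.
\end{abstract}

\maketitle

\section{Introduction}

A reinforced random walk is attracted to the edges that it has already crossed. On the half-line, a walk without reinforcement is transient exactly when the resistances of the edges are summable (see \cite{LP}). Takeshima \cite{Takeshima00} showed that the same test applies under linear reinforcement, and finer properties of the linear model were obtained by Takei \cite{Takei21} and by Hu, Song and Wang \cite{HSW}. For general reinforcement the test fails. Davis \cite{Davis89} found recurrent networks on which reinforcement makes the walk transient. Akahori, Collevecchio and Takei \cite{ACT} studied this effect for a two-parameter family of power weights, and determined the behaviour of the walk outside one region of parameters.

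Our aim is to find the series that replaces the sum of the resistances, for arbitrary initial weights and arbitrary non-decreasing reinforcement. To prove that its convergence is necessary for transience we use the martingale of Davis \cite{Davis90} and a theorem of Austin \cite{Austin66}, as is done in \cite{ACT} for power weights. For the converse we use Rubin's construction (see \cite{Davis90}) and a Markov chain indexed by the edges. Such chains are classical in one dimension; see Knight \cite{Knight63} and, for self-interacting walks, T\'oth \cite{Toth96}. The chain used in \cite{ACT} records numbers of crossings. Ours records the time shown by Rubin's clocks. In this scale both the drift and the variance at an edge are controlled by the corresponding term of the series, with no regularity assumption on the weights.

\subsection{Edge-reinforced random walks on the half-line}

We follow the notation of \cite{ACT}, and call $\{x,x+1\}$ the \emph{edge $x$}. Each edge $x\in\Z_+$ carries a \emph{reinforcement scheme}, that is, a positive non-decreasing sequence $\mathbf f_x=(f(\ell,x)\colon \ell\in\Z_+)$. The \emph{edge-reinforced random walk} (ERRW) $\X=(X_n)_{n\ge0}$ is a nearest-neighbour process with $X_0=0$. Let $\phi_n(x)$ count its crossings of the edge $x$, in either direction, during the first $n$ steps. Put $w_n(x)=f(\phi_n(x),x)$ and $w_n(-1)=0$. The law of $\X$ is specified by
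\[
\P(X_{n+1}=X_n+1\mid X_0,\dots,X_n)=\frac{w_n(X_n)}{w_n(X_n-1)+w_n(X_n)}.
\]
A path is \emph{recurrent} if it visits each vertex infinitely often, and \emph{transient} if $X_n\to\infty$. It \emph{localizes} if from some time on it crosses only one edge. We write
\[
r_\ell(x)=\frac1{f(\ell,x)},\qquad \Phi_x=\sum_{\ell=0}^\infty r_\ell(x),\qquad F_0^{(k)}=\sum_{x=0}^\infty r_0(x)^k .
\]
The following facts go back to Davis and Takeshima. A short proof is given in the Appendix.

\setcounter{theoAlph}{19}
\begin{theoAlph}[\cite{Davis90,Takeshima00}]\label{thm:T}
If $\Phi_x=\infty$ for all $x$, then almost every path of $\X$ is recurrent or transient. Otherwise almost every path is transient or localizes, and localization has positive probability.
\end{theoAlph}

Suppose that $\Phi_x=\infty$ for all $x$. The results of \cite{Davis89,Davis90,Sellke94,Takeshima00,Takeshima01}, collected in \cite[Table I]{ACT}, say that $\X$ is recurrent a.s.\ if $F_0^{(2)}=\infty$ and transient a.s.\ if $F_0^{(1)}<\infty$. Between these conditions both behaviours occur, and the general case is listed there as open. If some $\Phi_x$ is finite, the table leaves open the whole case $F_0^{(2)}<\infty$.

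More is known under \emph{factor type reinforcement} (FTR), which means that
\[
f(\ell,x)=\delta_\ell\, c_x,\qquad c_x>0,\qquad 1=\delta_0\le\delta_1\le\delta_2\le\cdots .
\]
The sequence $\boldsymbol\delta=(\delta_\ell)$ is of \emph{down-only type} (DT) if $\delta_{2k}=\delta_{2k+1}$ for all $k$. Vervoort \cite{Vervoort00} proved that $F_0^{(1)}=\infty$ implies recurrence when $\sum_\ell 1/\delta_\ell=\infty$ and $\boldsymbol\delta$ is bounded or is not DT. For unbounded DT sequences, the strongest result that we know of is the following.

\setcounter{theoAlph}{0}
\begin{theoAlph}[Akahori, Collevecchio and Takei \cite{ACT}]\label{thm:A}
Let $c_x=(x+1)^\alpha$ with $\alpha\in(1/2,1]$, and let $\delta_{2k}=\delta_{2k+1}=(k+1)^\rho$ with $\rho\ge0$. Almost surely, $\X$ is recurrent if $\rho\le1-\alpha$, is transient if $(3-2\alpha)/(5-2\alpha)<\rho\le1$, and localizes if $\rho>1$.
\end{theoAlph}

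The same paper proves two statements for general FTR. The walk is transient a.s.\ if $\boldsymbol\delta$ is DT, $\sum_\ell\delta_\ell^{-1}=\infty$, and $\sum_\ell\delta_\ell^{-2}$ and $F_0^{(2)}$ are finite. It localizes a.s.\ if $\sum_\ell\delta_\ell^{-1}<\infty$ and $c_{x+1}/c_x$ is bounded. The range
\begin{equation}\label{eq:gap}
1-\alpha<\rho\le\frac{3-2\alpha}{5-2\alpha}
\end{equation}
is not covered by these results.

\section{Main results}

\begin{definition}
For $x,m\in\Z_+$ let
\[
a_x(m)=\sum_{\ell=0}^{2m}(-1)^\ell r_\ell(x),\qquad b_x(m)=\sum_{\ell=0}^{2m}r_\ell(x)^2 .
\]
The reinforced resistance of the edge $x$ is
\[
R_x=\inf_{m\in\Z_+}\big\{a_x(m)+b_x(m)\big\}.
\]
\end{definition}

Our main theorem makes no assumption of factor type.

\begin{theorem}\label{thm:main}
Let $\X$ be an ERRW on $\Z_+$.
\begin{itemize}
\item[1)] Let $\sum_xR_x=\infty$. If $\Phi_x=\infty$ for all $x$, then $\X$ is recurrent a.s. Otherwise $\X$ localizes a.s.
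\item[2)] Let $\sum_xR_x<\infty$. If $\Phi_x=\infty$ for all $x$, then $\X$ is transient a.s.
\item[3)] Let $\sum_xR_x<\infty$. If some $\Phi_x$ is finite and $\liminf_{x\to\infty}\Phi_x>0$, then transience and localization both have positive probability.
\end{itemize}
\end{theorem}

Combining this with Theorem \ref{thm:T}, we obtain for every ERRW on $\Z_+$ that
\begin{align*}
\X\text{ is recurrent a.s.}&\iff \Phi_x=\infty\text{ for all $x$, and }\textstyle\sum_xR_x=\infty,\\
\X\text{ is transient a.s.}&\iff \Phi_x=\infty\text{ for all $x$, and }\textstyle\sum_xR_x<\infty.
\end{align*}
Since $r_0(x)^2\le R_x\le r_0(x)+r_0(x)^2$, the known conditions on $F_0^{(1)}$ and $F_0^{(2)}$ are special cases. Notice also that permuting the schemes among the edges does not affect either condition. Lemma \ref{lem:explicit} gives an equivalent form of the series in which no infimum appears.

Under FTR we can treat all cases, including those with $\liminf_x\Phi_x=0$.

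\begin{theorem}\label{thm:FTR}
Let $\X$ have FTR, with arbitrary initial weights $(c_x)$.
\begin{itemize}
\item[1)] Let $\sum_\ell1/\delta_\ell=\infty$, with $\boldsymbol\delta$ not DT. Then $\X$ is transient a.s.\ if $\sum_x1/c_x<\infty$, and recurrent a.s.\ otherwise.
\item[2)] Let $\sum_\ell1/\delta_\ell=\infty$, with $\boldsymbol\delta$ DT. Put $n(c)=\min\{n\colon\sum_{\ell=0}^n1/\delta_\ell\ge c\}$. Then $\X$ is transient a.s.\ if
\begin{equation}\label{eq:DT}
\sum_{x=0}^\infty\frac1{c_x^2}\sum_{\ell=0}^{n(c_x)}\frac1{\delta_\ell^2}<\infty,
\end{equation}
and recurrent a.s.\ otherwise.
\item[3)] Let $\sum_\ell1/\delta_\ell<\infty$. Put $p(\lambda)=\prod_{k=0}^\infty(1+\lambda/\delta_{2k+1})^{-1}$. If
\begin{equation}\label{eq:loc}
\sum_{x=0}^\infty p\Big(\frac{c_{x+1}}{c_x}\Big)<\infty,
\end{equation}
then transience and localization both have positive probability. Otherwise $\X$ localizes a.s.
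\end{itemize}
\end{theorem}

Part 1) is known from the results quoted in the Introduction, and is included to complete the list. For power reinforcement the criterion reads as follows.

\begin{corollary}\label{cor:power}
Let $\X$ have FTR with $\delta_{2k}=\delta_{2k+1}=(k+1)^\rho$, where $\rho\in[0,1]$. Then $\X$ is transient a.s.\ if $\sum_x\psi_\rho(c_x)<\infty$, and recurrent a.s.\ otherwise, where
\[
\psi_\rho(c)=\begin{cases}c^{-1/(1-\rho)}&\text{if }0\le\rho<1/2,\\ c^{-2}\log(2+c)&\text{if }\rho=1/2,\\ c^{-2}&\text{if }1/2<\rho\le1.\end{cases}
\]
In particular, for $c_x=(x+1)^\alpha$ with $\alpha\in\mathbb R$, the walk is transient a.s.\ if and only if $\alpha>\max\{1-\rho,1/2\}$. Thus the whole range \eqref{eq:gap} is transient.
\end{corollary}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=6cm,y=4.2cm]
\fill[green!25] (0,0)--(1,0)--(0.5,0.5)--(0.5,1)--(0,1)--cycle;
\fill[blue!20] (1,0)--(1.3,0)--(1.3,1)--(0.5,1)--(0.5,0.5)--cycle;
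\fill[red!25] (0,1) rectangle (1.3,1.2);
\fill[pattern=north east lines] (1,0)--(0.5,0.5)--plot[domain=0.5:1] (\x,{(3-2*\x)/(5-2*\x)})--cycle;
\draw[thick] (1,0)--(0.5,0.5)--(0.5,1);
\draw[thick] (0,1)--(1.3,1);
\draw[->] (0,0)--(1.36,0) node[right]{$\alpha$};
\draw[->] (0,0)--(0,1.27) node[above]{$\rho$};
\node[below] at (0.5,0) {$1/2$};
\node[below] at (1,0) {$1$};
\node[left] at (0,0.5) {$1/2$};
\node[left] at (0,1) {$1$};
\node at (0.27,0.35) {recurrent};
\node at (0.92,0.72) {transient};
\node at (0.65,1.1) {localizes};
\end{tikzpicture}
\caption{The phases for $c_x=(x+1)^\alpha$ and $\delta_{2k}=\delta_{2k+1}=(k+1)^\rho$. The hatched region is \eqref{eq:gap}.}
\end{figure}

The next example shows that the criteria also detect transitions on finer scales.

\begin{example}
Let $\delta_{2k}=\delta_{2k+1}=(k+1)^\rho$.

\emph{(i)} Take $\rho\in[0,1/2)$ and $c_x=(x+1)^{1-\rho}\log^\beta(x+2)$. Then $\X$ is transient a.s.\ for $\beta>1-\rho$, and recurrent a.s.\ for $\beta\le1-\rho$.

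\emph{(ii)} Take $\rho=2$, so that $p(\lambda)=\pi\sqrt\lambda/\sinh(\pi\sqrt\lambda)$, and let $c_{x+1}/c_x=\kappa\log^2(x+2)$ with $\kappa>0$. Then $\X$ localizes a.s.\ if and only if $\kappa\le\pi^{-2}$.
\end{example}

One question is not answered by these theorems. If the reinforcement is not of factor type, $\sum_xR_x<\infty$ and $\liminf_x\Phi_x=0$, then localization has positive probability, but we have no criterion for it to be almost sure. The series in Theorem \ref{thm:main} involves one edge per term, and \eqref{eq:loc} involves two. Our last result shows that no test of this kind can cover the remaining case.

\begin{proposition}\label{prop:nolocal}
There are two families of schemes $(\mathbf f_x)$ and $(\mathbf f'_x)$, both with $F_0^{(1)}<\infty$, with the following properties. The first walk is transient with positive probability, and the second localizes a.s. However, for every $k\in\N$ and every function $\Psi$ from $k$-tuples of schemes to $[0,\infty)$, the series
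\[
\sum_x\Psi(\mathbf f_x,\dots,\mathbf f_{x+k-1})\qquad\text{and}\qquad\sum_x\Psi(\mathbf f'_x,\dots,\mathbf f'_{x+k-1})
\]
either both converge or both diverge.
\end{proposition}

In particular, the assumption on $\liminf_x\Phi_x$ cannot be removed from Theorem \ref{thm:main} part 3).

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We begin by recalling Rubin's construction. Let $(\xi_{\ell,x}\colon\ell,x\in\Z_+)$ be independent exponential variables with mean one. For $k\in\Z_+\cup\{\infty\}$ set
\[
S_x^+(k)=\sum_{0\le j<k}r_{2j}(x)\,\xi_{2j,x},\qquad S_x^-(k)=\sum_{0\le j<k}r_{2j+1}(x)\,\xi_{2j+1,x}.
\]
The \emph{right marks} at a vertex $x\ge1$ are the numbers $S_x^+(k)$, $k\in\N$, and its \emph{left marks} are the numbers $S_{x-1}^-(k)$, $k\in\N$. We discard the null event on which two marks coincide. From $0$ the walk jumps to $1$. At each visit to $x\ge1$ it uses the smallest unused mark at $x$, and jumps in the direction of that mark.

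Suppose that the walk is at $x$, and has so far left $x$ exactly $i$ times to the right and $j$ times to the left. Then the edges $x$ and $x-1$ have been crossed $2i$ and $2j+1$ times respectively. By the lack of memory of the exponential law, the process just constructed is therefore the ERRW. We shall often use the following consequence of the construction:
\begin{equation}\label{eq:order}
\text{when a mark is used, all smaller marks at that vertex have been used.}
\end{equation}
Since $r_\ell(x)$ is non-increasing in $\ell$, the variables $S_x^\pm(\infty)$ are both a.s.\ infinite if $\Phi_x=\infty$. If $\Phi_x<\infty$, they are a.s.\ finite and have no atoms.

\subsection{Proof of Theorem \ref{thm:main} part 1)}

By Theorem \ref{thm:T} it suffices to show that $\sum_xR_x<\infty$ whenever $\X$ is transient with positive probability. Following Davis \cite{Davis90}, consider
\[
\Theta_n=\sum_{x=0}^\infty\ \sum_{\ell=0}^{\phi_n(x)-1}(-1)^\ell r_\ell(x).
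\]
Every inner sum is non-negative, by monotonicity. A jump from $x$ to $x+1$ at time $n$ increases $\Theta$ by $1/w_n(x)$, and a jump from $x$ to $x-1$ decreases it by $1/w_n(x-1)$. The increment thus has conditional mean zero when $X_n\ge1$, and
\[
M_n=\Theta_n-\sum_{i=0}^{n-1}\frac{\1_{\{X_i=0\}}}{w_i(0)}
\]
is a martingale. Let $\tau_K$ be the time of the $K$-th return to $0$. The martingale $(M_{n\wedge\tau_K})_n$ is bounded below by $-Kr_0(0)$, so it is bounded in $L^1$ and converges a.s. Austin's theorem \cite{Austin66} states that the increments of an $L^1$-bounded martingale are a.s.\ square summable.

On a transient path, $\tau_K=\infty$ for some $K$, and only finitely many increments of $\Theta$ and $M$ differ. Hence, a.s.\ on the event of transience,
\[
\sup_n\Theta_n<\infty\qquad\text{and}\qquad\sum_n(\Theta_{n+1}-\Theta_n)^2<\infty .
\]
On such a path the total number of crossings of the edge $x$ is finite and odd, say $2m_x+1$. Using Fatou's lemma for the first sum, we get
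\[
\sum_xa_x(m_x)\le\sup_n\Theta_n,\qquad\sum_xb_x(m_x)=\sum_n(\Theta_{n+1}-\Theta_n)^2 .
\]
As $R_x\le a_x(m_x)+b_x(m_x)$, the existence of one such path shows that the deterministic series $\sum_xR_x$ converges.\qed

\subsection{Proof of Theorem \ref{thm:main} parts 2) and 3)}

The first lemma gives a condition on the marks which limits the number of backward jumps.

\begin{lemma}\label{lem:cert}
Let $L\in\Z_+$, and suppose that $(U_x)_{x\ge L}$ are positive integers with
\begin{equation}\label{eq:cert}
S_{x+1}^+(U_{x+1})\le S_x^-(U_x)\qquad\text{for all }x\ge L .
\end{equation}
Then each edge $x\ge L$ is crossed from right to left fewer than $U_x$ times.
\end{lemma}

\begin{proof}
Suppose not, and consider the first step at which some edge $x\ge L$ receives its $U_x$-th crossing from right to left. This step starts at $x+1$ and uses the mark $S_x^-(U_x)$. By \eqref{eq:order} and \eqref{eq:cert}, the edge $x+1$ has already been crossed from left to right at least $U_{x+1}\ge1$ times. Since the walk is at $x+1$, that edge has been crossed equally often from right to left. This contradicts the choice of the step.
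\end{proof}

We shall construct such integers recursively. The next lemma describes one step of the recursion, and is the key estimate.

\begin{lemma}\label{lem:edge}
For $x\in\Z_+$ and $s\ge0$, let $U_x(s)=\sup\{k\in\Z_+\colon S_x^+(k)\le s\}$. For $s\in[0,1]$ there is a decomposition
\begin{equation}\label{eq:dec}
S_x^-(U_x(s))=s\wedge S_x^+(\infty)+\eta_x(s)-\Delta_x(s),
\end{equation}
where $\eta_x(s)$ and $\Delta_x(s)$ are measurable functions of $s$ and $(\xi_{\ell,x})_\ell$, and
\[
0\le\Delta_x(s)\le R_x,\qquad\E[\eta_x(s)]=0,\qquad\E[\eta_x(s)^2]\le2R_x .
\]
Moreover, if $0<t\le1/2$, $s\le2t$ and $\Phi_x\ge6t$, then
\begin{equation}\label{eq:expl}
\P(U_x(s)=\infty)\le R_x/t^2 .
\end{equation}
\end{lemma}

\begin{proof}
We drop the index $x$, and write $U=U_x(s)$, $u_k=r_{2k}$ and $v_k=r_{2k+1}$. Thus $u_k\ge v_k\ge u_{k+1}$, and
\begin{equation}\label{eq:am}
a(m)=\sum_{k<m}(u_k-v_k)+u_m .
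\end{equation}
Set $\Delta=\sum_{k<U}(u_k-v_k)$. For every $m$ we have
\begin{equation}\label{eq:A}
0\le\Delta\le\sum_{k=0}^\infty(u_k-v_k)\le\sum_{k<m}(u_k-v_k)+\sum_{k\ge m}(u_k-u_{k+1})\le a(m).
\end{equation}
Hence $\Delta\le R$.

Next let $h_k=(s-S^+(k))\vee0$ and
\begin{align*}
D_k&=u_k\1_{\{k<U\}}-\big(s\wedge S^+(k+1)-s\wedge S^+(k)\big)\\
&=u_k\Big(\1_{\{\xi_{2k}\le h_k/u_k\}}-\xi_{2k}\wedge\frac{h_k}{u_k}\Big).
\end{align*}
For a standard exponential variable $\xi$ and $y\ge0$, integration gives
\[
\E\big[\1_{\{\xi\le y\}}-\xi\wedge y\big]=0,\qquad\E\big[(\1_{\{\xi\le y\}}-\xi\wedge y)^2\big]=\P(\xi\le y).
\]
Since $h_k$ depends only on $\xi_0,\xi_2,\dots,\xi_{2k-2}$, the $D_k$ are martingale differences, and $\E[D_k^2]=u_k^2\,\P(k<U)$. Summing the identities $\E[D_k]=0$, we obtain by monotone convergence
\[
\E\Big[\sum_{k<U}u_k\Big]=\E\big[s\wedge S^+(\infty)\big]\le1 .
\]
It follows from this and \eqref{eq:am} that, for every $m$,
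\[
\E\Big[\sum_{k<U}u_k^2\Big]\le\sum_{k<m}u_k^2+u_m\,\E\Big[\sum_{k<U}u_k\Big]\le b(m)+a(m).
\]
So the left-hand side is at most $R$. Therefore the series
\[
Q=\sum_{k=0}^\infty D_k=\sum_{k<U}u_k-s\wedge S^+(\infty)
\]
converges a.s.\ and in $L^2$, with $\E[Q]=0$ and $\E[Q^2]\le R$.

Let $Q'=\sum_{k<U}v_k(\xi_{2k+1}-1)$. Both $U$ and $Q$ are functions of $(\xi_{2k})_k$. Conditionally on this sequence, $Q'$ is centred and has variance $\sum_{k<U}v_k^2\le\sum_{k<U}u_k^2$. Hence $\eta=Q+Q'$ is centred and $\E[\eta^2]\le2R$. Finally,
\[
S^-(U)=Q'+\sum_{k<U}u_k-\Delta=s\wedge S^+(\infty)+\eta-\Delta,
\]
which is \eqref{eq:dec}.

If $\Phi\ge6t$, then $\sum_ku_k\ge\Phi/2\ge3t$. For $s\le2t$, the event $\{U=\infty\}$ then forces $Q\ge t$, and \eqref{eq:expl} follows from Chebyshev's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} parts 2) and 3)]
In both parts we can fix $t\in(0,1/2]$ such that $\Phi_x\ge6t$ for all large $x$. Take $L\ge1$ so large that this holds for $x\ge L$, and that
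\[
\eps_L:=\sum_{x\ge L}R_x<t^2/9 .
\]
Define, for $x\ge L$,
\[
T_L=t,\qquad U_x=U_x(T_x),\qquad T_{x+1}=S_x^-(U_x).
\]
All the $T_x$ are a.s.\ finite, because $U_x=\infty$ with $T_x<\infty$ can only occur when $\Phi_x<\infty$. The variable $T_x$ depends only on the exponentials attached to the edges $L,\dots,x-1$, so it is independent of those attached to the edge $x$. By Lemma \ref{lem:edge},
\[
W_y=\sum_{x=L}^{y-1}\eta_x(T_x)\1_{\{T_x\le2t\}},\qquad y\ge L,
\]
is a martingale with $\E[W_y^2]\le2\eps_L$. Let $G_L$ be the event that $|W_y|\le t/2$ for all $y\ge L$, and that no $x\ge L$ satisfies both $T_x\le2t$ and $U_x=\infty$. Doob's maximal inequality and \eqref{eq:expl} give
\begin{equation}\label{eq:G}
\P(G_L)\ge1-\frac{8\eps_L}{t^2}-\frac{\eps_L}{t^2}>0 .
\end{equation}

We claim that $0<T_y\le2t$ for all $y\ge L$ on $G_L$. This is clear for $y=L$. Suppose that it holds at $L,\dots,y-1$. For each $x$ in this range $U_x$ is finite, so $S_x^+(\infty)>T_x$. Summing \eqref{eq:dec} over these $x$ yields
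\[
T_y=t+W_y-\sum_{x=L}^{y-1}\Delta_x(T_x)\in\Big[\frac t2-\eps_L,\frac{3t}2\Big]\subset(0,2t],
\]
and the claim follows. Consequently, on $G_L$, every $U_x$ is finite, and it is positive because $T_{x+1}>0$. Condition \eqref{eq:cert} holds by the definition of $U_{x+1}$. By Lemma \ref{lem:cert}, on $G_L$ each edge $x\ge L$ is crossed finitely many times.

In particular $\P(\X\text{ is recurrent})\le9\eps_L/t^2$ for all large $L$, so this probability is zero. Part 2) now follows from Theorem \ref{thm:T}.

For part 3), consider the event
\[
H_L=\{S_{L-1}^-(1)>t\}\cap\bigcap_{x=0}^{L-2}\{S_{x+1}^+(1)<S_x^-(1)\}.
\]
It has positive probability. It involves only the edges $0,\dots,L-1$, so it is independent of $G_L$. On $G_L\cap H_L$, set $U_x=1$ for $x<L$. Since $S_L^+(U_L)\le t$, condition \eqref{eq:cert} now holds for all $x\ge0$. Every edge is then crossed finitely many times, and so $\X$ is transient with positive probability. Localization has positive probability by Theorem \ref{thm:T}.
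\end{proof}

\section{Proof of Theorem \ref{thm:FTR}}

\subsection{Proof of Theorem \ref{thm:FTR} parts 1) and 2)}

We first put the series $\sum_xR_x$ in a more explicit form. The lemma does not require FTR.

\begin{lemma}\label{lem:explicit}
Suppose that $\Phi_x=\infty$ for all $x$. Let $n_x=\min\{n\colon\sum_{\ell=0}^nr_\ell(x)\ge1\}$, and put
\[
A_x=\sum_{k=0}^\infty\big(r_{2k}(x)-r_{2k+1}(x)\big),\qquad B_x=\sum_{\ell=0}^{n_x}r_\ell(x)^2 .
\]
Then $\sum_xR_x<\infty$ if and only if $\sum_x(A_x+B_x)<\infty$.
\end{lemma}

\begin{proof}
If $r_0(x)>1$ for infinitely many $x$, both series diverge, as $R_x$ and $B_x$ are at least $r_0(x)^2$. It is therefore enough to prove that, whenever $r_0(x)\le1$,
\[
\tfrac13(A_x+B_x)\le R_x\le A_x+3B_x .
\]
Drop the index $x$, and note that $1\le\sum_{\ell\le n}r_\ell\le2$. For every $m$, \eqref{eq:A} and \eqref{eq:am} give
\[
A\le a(m),\qquad B\le b(m)+2r_{2m}\le b(m)+2a(m),
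\]
which proves the lower bound. For the upper bound choose $m$ with $2m\in\{n,n+1\}$. Then $r_{2m}\le r_n\sum_{\ell\le n}r_\ell\le B$, so $a(m)\le A+B$. Also $b(m)\le B+r_{n+1}^2\le2B$.
\end{proof}

Now assume FTR with $\sum_\ell1/\delta_\ell=\infty$. Then every $\Phi_x$ is infinite, so Theorem \ref{thm:main} parts 1) and 2) apply. We have
\[
A_x=\frac1{c_x}\sum_{k=0}^\infty\Big(\frac1{\delta_{2k}}-\frac1{\delta_{2k+1}}\Big),\qquad B_x=\frac1{c_x^2}\sum_{\ell=0}^{n(c_x)}\frac1{\delta_\ell^2}.
\]
If $\boldsymbol\delta$ is not DT, then $A_x$ is a fixed positive multiple of $1/c_x$. Since also $R_x\le c_x^{-1}+c_x^{-2}$, the series $\sum_xR_x$ converges exactly when $\sum_x1/c_x$ does. If $\boldsymbol\delta$ is DT, then $A_x=0$ and the condition becomes \eqref{eq:DT}.\qed

\begin{proof}[Proof of Corollary \ref{cor:power}]
If $c_x\not\to\infty$, both $\sum_x\psi_\rho(c_x)$ and the series in \eqref{eq:DT} diverge. So it suffices to compare their terms as $c\to\infty$. For $\rho\le1/2$ we have $n(c)\asymp c^{1/(1-\rho)}$. Hence $\sum_{\ell\le n(c)}\delta_\ell^{-2}$ is of order $c^{(1-2\rho)/(1-\rho)}$ if $\rho<1/2$, and of order $\log c$ if $\rho=1/2$. For $\rho>1/2$ it is of order one. Dividing by $c^2$ gives the order of $\psi_\rho(c)$ in each case.
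\end{proof}

\subsection{Proof of Theorem \ref{thm:FTR} part 3)}

Here every $\Phi_x$ is finite. By Theorem \ref{thm:T}, we only have to show that transience has positive probability exactly when \eqref{eq:loc} holds. Write $\lambda_x=c_{x+1}/c_x$. Let $(\xi_k)$ and $(\xi'_k)$ be independent standard exponential variables, and set
\[
Z_j=\sum_{k<j}\frac{\xi'_k}{\delta_{2k+1}},\qquad Z=Z_\infty .
\]
Then $p(\lambda)=\E[e^{-\lambda Z}]$, and $c_{x+1}S_x^-(j)$ has the law of $\lambda_xZ_j$.

\smallskip
\emph{Divergence.} This half is the Borel--Cantelli argument of \cite{ACT}. The events
\begin{equation}\label{eq:E}
E_x=\{S_x^-(\infty)<S_{x+1}^+(1)\}
\end{equation}
are independent, and $\P(E_x)=p(\lambda_x)$. On $E_x$ the walk never reaches $x+2$, by \eqref{eq:order}. If $\sum_xp(\lambda_x)=\infty$, then a.s.\ some $E_x$ occurs, and $\X$ is not transient.

\smallskip
\emph{Convergence.} Assume \eqref{eq:loc}. Since $p$ is positive and decreasing, $\lambda_x\to\infty$. Define
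\[
V_x=\bigcup_{j=0}^\infty\Big(\{S_{x+1}^+(j+1)\ge S_x^-(\infty)\}\cap\{S_{x+1}^-(j)<S_{x+2}^+(\infty)\}\Big).
\]
If the walk localizes on the edge $x$, then $V_x$ occurs. To see this, let $j$ be the total number of jumps from $x+1$ to $x+2$. All the left marks at $x+1$ are used and its $(j+1)$-th right mark is not, which gives the first inequality. The walk also jumps $j$ times from $x+2$ to $x+1$, which gives the second.

We shall prove that there is a constant $C$, depending only on $\boldsymbol\delta$, such that
\begin{equation}\label{eq:V}
\P(V_x)\le C\big(p(\lambda_x)+p(\lambda_{x+1})\big)\qquad\text{for all large }x .
\end{equation}
The value of $C$ may change from line to line. Let $m=\min\{k\colon\delta_{2k}>1\}\in\N$, and put
\[
Y'=\sum_{k\ge m}\frac{\xi_k}{\delta_{2k}},\qquad Y_j=\xi_0+\dots+\xi_j+Y'\quad(0\le j\le m-1).
\]
Note that $\E[e^{Y'}]=\prod_{k\ge m}(1-1/\delta_{2k})^{-1}<\infty$. For every $y$, the variable $c_yS_y^+(\infty)$ has the law of $Y_{m-1}$, and $c_yS_y^+(j+1)$ is stochastically dominated by $Y_j$ for $j\le m-1$.

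In the union defining $V_x$, all the events with $j\ge m-1$ are contained in
\[
\{S_{x+1}^+(\infty)\ge S_x^-(\infty)\}\cap\{S_{x+1}^-(m-1)<S_{x+2}^+(\infty)\}.
\]
The marks at $x+1$ are independent of those at $x+2$. Writing $\lambda=\lambda_x$ and $\mu=\lambda_{x+1}$, we therefore have
\begin{equation}\label{eq:V1}
\P(V_x)\le\sum_{j=0}^{m-1}\P(Y_j\ge\lambda Z)\,\P(\mu Z_j<Y_{m-1}).
\end{equation}
For $y\ge0$ we have $\P(\xi_0+\dots+\xi_j\ge y)=e^{-y}\sum_{i\le j}y^i/i!\le(1+y)^je^{-y}$. Conditioning on $Y'$, we deduce that for $s\ge0$,
\[
\P(Y_j\ge s)\le\E[e^{Y'}]\,(1+s)^je^{-s}.
\]
(On $\{Y'>s\}$ we use the bound $1\le e^{Y'-s}$.) By Markov's inequality,
\[
\P(\mu Z_j<Y_{m-1})\le\E\big[e^{Y_{m-1}/2}\big]\prod_{k<j}\Big(1+\frac\mu{2\delta_{2k+1}}\Big)^{-1}\le\frac C{(1+\mu)^j}.
\]
Inserting both bounds in \eqref{eq:V1} gives
\[
\P(V_x)\le C\sum_{j=0}^{m-1}\E\bigg[\Big(\frac{1+\lambda Z}{1+\mu}\Big)^je^{-\lambda Z}\bigg].
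\]
Let $x$ be so large that $\mu\ge m$. For $s\ge0$ and $j<m$ we have
\[
\Big(\frac{1+s}{1+\mu}\Big)^je^{-s}\le e^{-s}+e^{-\mu}.
\]
This is clear for $s\le\mu$. For $s>\mu$, the first factor on the left is at most $e^{j(s-\mu)/(1+\mu)}\le e^{s-\mu}$. Thus $\P(V_x)\le C(p(\lambda)+e^{-\mu})$. Finally $p(\mu)\ge e^{-\mu}\,\P(Z\le1)$. This last probability is positive, since $\P(Z-Z_j\le1/2)>0$ for large $j$, and the independent variable $Z_j$ is at most $1/2$ with positive probability. This proves \eqref{eq:V}.

Now choose $L$ with $\sum_{x\ge L}\P(V_x)<1$. The event
\[
\bigcap_{x=0}^{L-1}\{S_{x+1}^+(\infty)<S_x^-(1)\}
\]
has positive probability, and it prevents all leftward jumps from $1,\dots,L$. It depends only on the marks at these vertices, while $(V_x)_{x\ge L}$ depends on the marks at $L+1,L+2,\dots$. So with positive probability this event occurs and no $V_x$ with $x\ge L$ does. In that case the walk does not localize, and by Theorem \ref{thm:T} it is a.s.\ transient.\qed

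\section{Proof of Proposition \ref{prop:nolocal}}

Divide the edges into consecutive blocks, the $j$-th of which contains $N_j=8^j+j+1$ edges, for $j\in\N$. Let $\gamma_1=1$ and $\gamma_j=2N_j\gamma_{j-1}$, so that
\begin{equation}\label{eq:tail}
\sum_{i>j}\frac{N_i}{\gamma_i}\le\frac1{\gamma_j}.
\end{equation}
All the edges of block $j$ have constant weight $\gamma_j$, except for one, called the \emph{trap}. Its weight after $\ell$ crossings is $\gamma_j2^{\max\{\ell-K_j,\,0\}}$, where $K_j=4^{j+1}$. In $(\mathbf f_x)$ the trap has $8^j$ edges of its block on its left and $j$ on its right. In $(\mathbf f'_x)$ these two numbers are exchanged. By \eqref{eq:tail}, $F_0^{(1)}<\infty$ in both cases.

Fix $k$, and call $k$ consecutive edges a window. For $j\ge k$, a window containing the $j$-th trap lies inside block $j$. The windows inside that block carry the same $k$-tuples of schemes in the two families, with the same multiplicities, and windows containing no trap in either family are unchanged. So the two series in the statement have the same terms, up to their order and finitely many exceptions.

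Consider the first family, and the unreinforced walk with the same initial weights, which is transient. By \eqref{eq:tail}, the resistance from the left endpoint of the $j$-th trap to infinity is at most $(j+2)/\gamma_j$. From the right endpoint, the unreinforced walk therefore escapes without recrossing the trap with probability at least $1/(j+2)$. So it crosses the trap at most $2(j+2)$ times on average. The probability that, for some $j$, it crosses the $j$-th trap more than $K_j$ times is at most
\[
\sum_{j\ge1}\frac{2(j+2)}{4^{j+1}}=\frac59 .
\]
The ERRW can be coupled to agree with this walk off that event. Hence it is transient with probability at least $4/9$.

For the second family, let the edge $x$ be the $j$-th trap. Just after its $(i+1)$-th crossing from left to right, the conditional probability of reaching the right end of the block before returning to $x$ equals
\[
\frac{r_{2i+1}(x)}{r_{2i+1}(x)+8^j/\gamma_j}\le\frac{\gamma_j\,r_{2i+1}(x)}{8^j},
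\]
because no weight changes in the meantime. Summing over $i$, the probability of ever reaching the right end of block $j$ is at most $\gamma_j\Phi_x/8^j=(K_j+2)/8^j$. This tends to zero as $j\to\infty$. The walk is thus a.s.\ bounded, and it localizes by Theorem \ref{thm:T}.\qed

\section{Appendix}

\begin{proof}[Proof of Theorem \ref{thm:T}]
We use the construction of Section \ref{sec:main}. If a vertex $y\ge1$ is visited infinitely often, the marks used there are exactly those smaller than $S_y^+(\infty)\wedge S_{y-1}^-(\infty)$. In that case the edge $y$ is crossed infinitely often if and only if $S_y^+(\infty)\le S_{y-1}^-(\infty)$, and the edge $y-1$ is crossed infinitely often if and only if $S_y^+(\infty)\ge S_{y-1}^-(\infty)$. Almost surely, equality holds if and only if $\Phi_{y-1}=\Phi_y=\infty$.

Suppose that the path is not transient, so that some edge $x$ is crossed infinitely often. If $\Phi_x<\infty$, neither adjacent edge is crossed infinitely often, and the walk localizes on the edge $x$. If $\Phi_x=\infty$, the inequalities at the endpoints of this edge must be equalities. Each adjacent edge is then crossed infinitely often and has $\Phi=\infty$. By induction, the path is recurrent and $\Phi_y=\infty$ for all $y$.

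Finally, if $\Phi_x<\infty$, the event $E_x$ in \eqref{eq:E} has positive probability. On this event the walk is bounded, and so it localizes.
\end{proof}

\end{document}
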